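\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assump}{Assumption}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{P}_{\perp}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\du}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title[A Short Proof of Resolvent Convergence]{A Short Proof of Resolvent Convergence to the Capacitance Operator in Non-Periodic Systems of High-Contrast Resonators}
\author{Claude}
\date{Autonomous unpublished manuscript}

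\begin{abstract}
This paper gives a short, self-contained proof of a theorem of Ammari, Miao and Qiu: for an infinite, non-periodic system of high-contrast resonators, the rescaled subwavelength resolvent converges in norm to the resolvent of the capacitance operator. We first divide the averaged equations by the contrast parameter $\delta$. The problem then becomes an $\mathcal O(\delta)$ perturbation of a triangular operator, whose diagonal entries are the shifted capacitance operator and the identity. One Neumann series gives both the existence of the resolvent and the error bound, with the original dependence on $\delta$ and on the spectral parameter. The bound holds in the $H^1$ norm, and also at real points outside the spectrum of the capacitance operator.
\end{abstract}

\maketitle

\section{Introduction}

An inclusion whose material parameters contrast strongly with those of its surroundings can resonate at wavelengths far larger than its diameter. At such frequencies the field is nearly constant on each inclusion. A system of many inclusions is therefore described, to leading order, by one amplitude per inclusion, and the amplitudes are coupled by the capacitance coefficients. For finite and periodic systems, this reduction is reviewed in \cite{ADH}.

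Bent waveguides and disordered crystals are neither finite nor periodic. Ammari, Miao and Qiu justified the reduction for such structures by proving norm-resolvent convergence to the capacitance operator $\cC$, with an explicit rate \cite[Theorem 2.1]{AMQ}. Their proof first shows that the resolvent exists, by rotating a sesquilinear form until it is coercive. It then derives two coupled a priori estimates, and closes them separately for the blocks of the resolvent. The boundedness of $\cC$ is obtained from a heat kernel estimate.

In this paper, we replace that argument by a change of normalization. The equations obtained by averaging over the resonators all carry a factor $\delta$. Once this factor is cancelled, the limit $\delta\to0$ is regular and the limiting system is triangular. The contributions are the following.
\begin{enumerate}
\item[(i)] \emph{A proof by one Neumann series}: Existence, uniqueness and the error bound are read off together from the rescaled equation \eqref{eq:rescaled}. The smallness condition on $\delta$ in \cite{AMQ} is the condition for the series to converge, and the error bound there is the size of its remainder.
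\item[(ii)] \emph{A slightly more general statement}: Theorem \ref{thm:main} contains \cite[Theorem 2.1]{AMQ}. At no extra cost, it allows real spectral parameters, Lipschitz resonators in any dimension $d\ge2$, and the $H^1$ norm for the error.
\end{enumerate}
No result of \cite{AMQ} is used. The patch approximation, which is the other subject of that paper, is not treated here.

Section \ref{sec:setting} describes the model, states the theorem and relates the proof to earlier work. Section \ref{sec:idea} explains the rescaling and records a consequence for the spectrum. The complete proof consists of Appendix \ref{app:ext}, which solves the exterior problem, and Appendix \ref{app:proof}, which proves the convergence.

\section{Subwavelength resonator systems and the convergence theorem}\label{sec:setting}

\subsection{Geometric setting}
Let $d\ge2$, let $\{D_\sigma\}_{\sigma\in\Sigma}$ be a countable family of resonators in $\mathbb R^d$, and put $\D:=\bigcup_{\sigma}D_\sigma$ and $\Omega:=\mathbb R^d\setminus\overline\D$.

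\begin{assump}\label{asmp}
The resonators satisfy the following conditions.
\begin{enumerate}
\item[(i)] Each $D_\sigma$ is a translate of one of finitely many bounded, connected Lipschitz domains of volume $1$.
\item[(ii)] There is $c>0$ such that $\dist(D_\sigma,D_{\sigma'})\ge c$ whenever $\sigma\ne\sigma'$.
\item[(iii)] The number $h:=\sup_{x\in\mathbb R^d}\dist(x,\D)$ is finite.
\end{enumerate}
\end{assump}

The configurations of \cite[Section 2.1]{AMQ} satisfy these conditions with $d=2$. Conditions (i) and (ii) are among the hypotheses there. Condition (iii) holds because the plane is tiled there by translates of finitely many polygons, each of which contains a resonator.

We write $(\cdot,\cdot)_U$ for the inner product of $L^2(U)$, linear in its first argument, and $\cB(X,Y)$ for the bounded operators from $X$ to $Y$. Besides the Lax--Milgram lemma, we use three textbook facts about Sobolev spaces \cite[Chapters 13 and 18]{Leoni}. Let $U$ be a bounded, connected Lipschitz domain, and let $u_U$ denote the mean of $u$ over $U$. First, the Poincar\'e--Wirtinger inequality $\|u-u_U\|_{L^2(U)}\le C_U\|\nabla u\|_{L^2(U)}$ holds on $H^1(U)$. Second, there is a bounded extension operator $H^1(U)\to H^1(\mathbb R^d)$. Third, since $\partial\Omega$ is locally Lipschitz, $H^1_0(\Omega)$ consists of the functions in $H^1(\Omega)$ with zero trace.

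\subsection{The spectral problem and its interior formulation}
For a contrast $\delta>0$ and a spectral parameter $\lambda$, the transmission problem for $u\in H^1(\mathbb R^d)$ is
\begin{equation}\label{eq:pde}
-\Delta u=\lambda u\quad\text{in }\D\cup\Omega,\qquad
\partial_\nu u|_-=\delta\,\partial_\nu u|_+\quad\text{on }\partial\D .
\end{equation}
The normal $\nu$ points out of $\D$, and the signs $-$ and $+$ indicate interior and exterior traces. As in \cite{FA,AMQ}, we eliminate the field in $\Omega$.

\begin{definition}
For $u\in H^1(\D)$, let $u^\lambda\in H^1(\Omega)$ be the weak solution of
\begin{equation}\label{eq:ext}
-\Delta u^\lambda=\lambda u^\lambda\quad\text{in }\Omega,\qquad u^\lambda|_+=u|_-\quad\text{on }\partial\D .
\end{equation}
The exterior Dirichlet-to-Neumann map is $\mathcal T^\lambda[u]:=\partial_\nu u^\lambda|_+$, understood through Green's formula. That is, for $v\in H^1(\D)$,
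\begin{equation}\label{eq:green}
\mathfrak t^\lambda(u,v):=-\langle\mathcal T^\lambda[u],v\rangle_{\partial\D}
=(\nabla u^\lambda,\nabla w)_\Omega-\lambda(u^\lambda,w)_\Omega ,
\end{equation}
where $w\in H^1(\Omega)$ is any function with the same trace as $v$.
\end{definition}

The next proposition, proved in Appendix \ref{app:ext}, is all that we need to know about $\Omega$.

\begin{proposition}\label{prop:ext}
There are $\lambda_0,C_0>0$, depending only on $\D$, such that for every complex $\lambda$ with $|\lambda|\le\lambda_0$ and all $u,v\in H^1(\D)$, problem \eqref{eq:ext} has exactly one solution, and
\begin{equation}\label{eq:t}
\|u^\lambda\|_{H^1(\Omega)}\le C_0\|u\|_{H^1(\D)},\qquad
\mathfrak t^\lambda(u,v)=(\nabla u^0,\nabla v^0)_\Omega-\lambda(u^\lambda,v^0)_\Omega .
\end{equation}
\end{proposition}

For $|\lambda|\le\lambda_0$, problem \eqref{eq:pde} thus amounts to $\mathfrak a(u,v;\lambda,\delta)=0$ for all $v\in H^1(\D)$, where
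\begin{equation}\label{eq:a}
\mathfrak a(u,v;\lambda,\delta):=(\nabla u,\nabla v)_\D-\lambda(u,v)_\D+\delta\,\mathfrak t^\lambda(u,v).
\end{equation}
We say that the resolvent $\cR(\lambda,\delta)$ exists if, for every $f\in L^2(\D)$, exactly one $u\in H^1(\D)$ satisfies $\mathfrak a(u,v;\lambda,\delta)=(f,v)_\D$ for all $v\in H^1(\D)$. We then set $\cR(\lambda,\delta)f:=u$.

\subsection{The capacitance operator and convergence of the resolvent}
The averaging map $P:L^2(\D)\to\ell^2(\Sigma)$ and its adjoint are
\[
(Pu)(\sigma):=\int_{D_\sigma}u\,\du x,\qquad P^*\Phi=\sum_{\sigma\in\Sigma}\Phi(\sigma)\mathbbm 1_{D_\sigma}.
\]
Since $|D_\sigma|=1$, we have $PP^*=I$, and $P^*$ is an isometry into $H^1(\D)$. The capacitance coefficients are
\[
\cC(\sigma,\sigma'):=-\int_{\partial D_{\sigma'}}\mathcal T^0[\mathbbm 1_{D_\sigma}]\,\du s=\mathfrak t^0(\mathbbm 1_{D_\sigma},\mathbbm 1_{D_{\sigma'}}).
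\]
By \eqref{eq:t}, the form $\mathfrak t^0$ is bounded and Hermitian. Hence the capacitance operator $(\cC\Phi)(\sigma'):=\sum_\sigma\cC(\sigma,\sigma')\Phi(\sigma)$ is the bounded self-adjoint operator on $\ell^2(\Sigma)$ with
\begin{equation}\label{eq:C}
(\cC\Phi,\Psi)_{\ell^2}=\mathfrak t^0(P^*\Phi,P^*\Psi).
\end{equation}

\begin{theorem}\label{thm:main}
Let Assumption \ref{asmp} hold and let $\varrho>0$. There are $C>0$ and $\delta_1\in(0,\lambda_0/\varrho]$, depending only on $\varrho$ and $\D$, with the following property. Suppose that $z\in\mathbb C\setminus\spec\cC$, $|z|\le\varrho$, and
\begin{equation}\label{eq:small}
0<\delta<\delta_1\min\{1,1/r\},\qquad\text{where } r:=\|(\cC-z)^{-1}\|_{\cB(\ell^2(\Sigma))}.
\end{equation}
Then $\cR(\delta z,\delta)$ exists, and
\begin{equation}\label{eq:main}
\big\|\delta\cR(\delta z,\delta)-P^*(\cC-z)^{-1}P\big\|_{\cB(L^2(\D),H^1(\D))}\le C\delta r^2 .
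\end{equation}
\end{theorem}

To recover \cite[Theorem 2.1]{AMQ} for a compact set $\mathbb K\subset\mathbb C\setminus\mathbb R$, take $\varrho=\max_{z\in\mathbb K}|z|$ and bound the $L^2$ norm by the $H^1$ norm. As in that theorem, the constants do not depend on the distance from $\mathbb K$ to the real axis.

The ingredients of the proof have precedents. The splitting of a function into its resonator averages and a remainder underlies \cite{AMQ}, and Appendix \ref{app:ext} follows the plan of \cite[Appendix A]{AMQ}. The inner product \eqref{eq:ip} is the coercive form used by Feppon and Ammari \cite{FA}; see also \cite[Section 4.2]{ABCF}. Rescaling the averaged equation so that a singular limit becomes regular is the principle of the asymptotic-preserving methods of Degond and coauthors for anisotropic diffusion \cite{DDN,DDLNN}. Algebraically, it is an elementary case of the local factorization of Gohberg and Sigal \cite{GS}. Our contribution is the observation that this rescaling does all the work of \cite[Appendices B and C]{AMQ}.

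Norm-resolvent estimates for related singular limits have been obtained from Kre\u{\i}n's formula and Schur complements \cite{CKS}, from coercive forms with a spectral gap \cite{CKSm}, and from resolvent identities for $A+\beta B$ as $\beta\to\infty$ \cite{Koke}. Ammari, Li, Miao, Qiu and Vrabac have proved an analogue of Theorem \ref{thm:main} near nonzero Neumann frequencies \cite[Theorem 3.8]{ALMQV}. That result concerns a different regime, and we make no comparison with its proof. In \cite[Section 3.1]{ALMQV}, as in \eqref{eq:C}, the capacitance operator inherits its boundedness directly from the Dirichlet-to-Neumann map.

\section{Idea of the proof of Theorem \ref{thm:main} and its consequences}\label{sec:idea}

\subsection{Idea of the proof}
Split $H^1(\D)$ into the functions that are constant on each resonator and those that have mean zero on each resonator. The gradient term in \eqref{eq:a} vanishes on the first subspace and is an inner product on the second. For $\lambda=\delta z$, the other two terms are of order $\delta$. The form $\mathfrak a$ therefore has the block matrix
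\[
\begin{pmatrix}\delta(\cC-z)+\mathcal O(\delta^2)&\delta b+\mathcal O(\delta^2)\\ \mathcal O(\delta)&I+\mathcal O(\delta)\end{pmatrix}
=\begin{pmatrix}\delta&0\\0&I\end{pmatrix}
\left[\begin{pmatrix}\cC-z&b\\0&I\end{pmatrix}+\mathcal O(\delta)\right].
\]
The bounded operator $b$ is the coupling of the two subspaces by $\mathcal T^0$, which is the reason for the coupled estimates in \cite{AMQ}. Here it lies above the diagonal of a triangular matrix, where it does not affect invertibility. The inverse of that matrix has norm $\mathcal O(r)$. It survives a perturbation of size $\delta$ if $\delta r$ is small, and it then changes by $\mathcal O(\delta r^2)$. These are the statements \eqref{eq:small} and \eqref{eq:main}.

It matters that we rescale on one side only. Dividing both the first row and the first column by $\sqrt\delta$ would preserve symmetry, but would leave a perturbation of order $\sqrt\delta$.

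\subsection{Consequences of Theorem \ref{thm:main}}
Because real $z$ are allowed, the theorem locates defect eigenvalues directly.

\begin{corollary}
Let $|z|\le\varrho$ and $0<\delta<\delta_1$. If \eqref{eq:pde} has a nonzero solution in $H^1(\mathbb R^d)$ for $\lambda=\delta z$, then $\dist(z,\spec\cC)\le\delta/\delta_1$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:ext}, the solution does not vanish identically on $\D$. Hence uniqueness fails and $\cR(\delta z,\delta)$ does not exist. If the distance exceeded $\delta/\delta_1$, then \eqref{eq:small} would hold, because $1/r=\dist(z,\spec\cC)$. This contradicts Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
The constants depend on $\D$ only through the reference shapes, $c$ and $h$. Unit volumes are only a convenience. In general, set $(Pu)(\sigma):=|D_\sigma|^{-1/2}\int_{D_\sigma}u\,\du x$ and define $\cC$ by \eqref{eq:C}. The proof is the same, except that $\ell^d$ in \eqref{eq:cube} becomes $\ell^d/|D_\sigma|$.
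\end{remark}

\appendix

\section{The exterior problem: Proof of Proposition \ref{prop:ext}}\label{app:ext}

\emph{Step 1. A Poincar\'e inequality in $\Omega$.}
Tile $\mathbb R^d$ by cubes of a fixed side $\ell>2(h+\max_\sigma\operatorname{diam}D_\sigma)$. Each cube $Q$ contains a resonator $D_\sigma$. Let $w\in H^1_0(\Omega)$, extended by zero. Since $w=0$ on $D_\sigma$ and $|D_\sigma|=1$, we have $|w_Q|=\|w-w_Q\|_{L^2(D_\sigma)}$. Therefore
\begin{equation}\label{eq:cube}
\|w\|_{L^2(Q)}^2=\|w-w_Q\|_{L^2(Q)}^2+\ell^d|w_Q|^2
\le(1+\ell^d)\,C_Q^2\,\|\nabla w\|_{L^2(Q)}^2 .
\end{equation}
The constant is the same for all cubes. Summing over them gives $\lambda_0>0$ such that
\begin{equation}\label{eq:poinc}
\|\nabla w\|_{L^2(\Omega)}^2\ge2\lambda_0\|w\|_{H^1(\Omega)}^2,\qquad w\in H_0^1(\Omega).
\end{equation}

\emph{Step 2. Solvability.}
For each reference shape, take a bounded extension operator and multiply it by a smooth cut-off that equals $1$ on the shape and is supported within distance $c/3$ of it. The extensions from different resonators then have disjoint supports. Their sum is a bounded extension operator $E:H^1(\D)\to H^1(\mathbb R^d)$.

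Let $|\lambda|\le\lambda_0$ and $\mathfrak e^\lambda(w,\varphi):=(\nabla w,\nabla\varphi)_\Omega-\lambda(w,\varphi)_\Omega$. Problem \eqref{eq:ext} asks for $u^\lambda=Eu+w$ with $w\in H^1_0(\Omega)$ and
\[
\mathfrak e^\lambda(w,\varphi)=-\mathfrak e^\lambda(Eu,\varphi)\qquad\text{for all }\varphi\in H^1_0(\Omega).
\]
By \eqref{eq:poinc}, $\operatorname{Re}\mathfrak e^\lambda(w,w)\ge\lambda_0\|w\|^2_{H^1(\Omega)}$ on $H^1_0(\Omega)$. The Lax--Milgram lemma gives a unique solution and the bound in \eqref{eq:t}, uniformly in $\lambda$.

\emph{Step 3. The formula for $\mathfrak t^\lambda$.}
Take $w=v^0$ in \eqref{eq:green}. Since $v^0$ is harmonic and $u^\lambda-u^0\in H^1_0(\Omega)$, we have $(\nabla u^\lambda,\nabla v^0)_\Omega=(\nabla u^0,\nabla v^0)_\Omega$. This gives the identity in \eqref{eq:t}. \qed

\section{Convergence by one Neumann series: Proof of Theorem \ref{thm:main}}\label{app:proof}

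Let $0\le\delta\le\delta_0:=\min\{1,\lambda_0/\varrho\}$. The constants implied by $\lesssim$ depend only on $\varrho$ and $\D$. Put
\[
\cP:=P^*P,\qquad\cQ:=I-\cP,\qquad G:=P^*(\cC-z)^{-1}P .
\]

\emph{Step 1. Operator form of the problem.}
By the Poincar\'e--Wirtinger inequality on the finitely many reference shapes, the inner product
\begin{equation}\label{eq:ip}
\langle u,v\rangle:=(\nabla u,\nabla v)_\D+(Pu,Pv)_{\ell^2}
\end{equation}
defines an equivalent norm on $H^1(\D)$. We use this norm from now on. Since $\nabla P^*=0$ and $PP^*=I$,
\begin{equation}\label{eq:proj}
\langle\cQ u,v\rangle=(\nabla u,\nabla v)_\D,\qquad\langle u,P^*\Psi\rangle=(Pu,\Psi)_{\ell^2}.
\end{equation}
In particular, $P$, $P^*$, $\cP$ and $\cQ$ have norm at most $1$. Define $B_\delta\in\cB(H^1(\D))$ and $J\in\cB(L^2(\D),H^1(\D))$ by
\[
\langle B_\delta u,v\rangle=\mathfrak t^{\delta z}(u,v)-z(u,v)_\D,\qquad\langle Jf,v\rangle=(f,v)_\D .
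\]
Then $\|J\|\lesssim1$, and \eqref{eq:t} gives $\|B_\delta\|\lesssim1$ and $\|B_\delta-B_0\|\lesssim\delta$. Taking $v=P^*\Psi$ and using \eqref{eq:proj} and \eqref{eq:C}, we find
\begin{equation}\label{eq:compress}
PB_0P^*=\cC-z,\qquad PJ=P .
\end{equation}
By \eqref{eq:a} and \eqref{eq:proj}, the equation $\mathfrak a(u,\cdot\,;\delta z,\delta)=\delta(f,\cdot)_\D$, which defines $u=\delta\cR(\delta z,\delta)f$, reads
\begin{equation}\label{eq:op}
(\cQ+\delta B_\delta)u=\delta Jf .
\end{equation}

\emph{Step 2. Rescaling.}
For $\delta>0$, multiply \eqref{eq:op} by the invertible operator $\delta^{-1}\cP+\cQ$. This gives the equivalent equation
\begin{equation}\label{eq:rescaled}
A_\delta u=(\cP+\delta\cQ)Jf,\qquad A_\delta:=\cQ+\cP B_\delta+\delta\cQ B_\delta .
\end{equation}
The operator $A_\delta$ is also defined at $\delta=0$, and $\|A_\delta-A_0\|\lesssim\delta$ by Step 1.

\emph{Step 3. Inversion at $\delta=0$.}
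The equation $A_0u=g$ says that $\cQ u=\cQ g$ and $PB_0u=Pg$. Write $u=P^*Pu+\cQ g$. By \eqref{eq:compress}, the second condition becomes $(\cC-z)Pu=P(g-B_0\cQ g)$. Hence $A_0$ is invertible, with
\[
A_0^{-1}=\cQ+G(I-B_0\cQ).
\]
Moreover, $1\le r\|\cC-z\|\le r\|B_0\|\lesssim r$. Together with $\|G\|\le r$ and $PJ=P$, this yields
\begin{equation}\label{eq:A0}
\|A_0^{-1}\|\lesssim r,\qquad A_0^{-1}\cP J=G .
\end{equation}

\emph{Step 4. The Neumann series.}
We have shown that $\|A_0^{-1}\|\,\|A_\delta-A_0\|\lesssim\delta r$. Choose $\delta_1\le\delta_0$, depending only on $\varrho$ and $\D$, so that this product is at most $1/2$ under \eqref{eq:small}. Then $A_\delta$ is invertible, and
\[
\|A_\delta^{-1}\|\le2\|A_0^{-1}\|\lesssim r,\qquad
\|A_\delta^{-1}-A_0^{-1}\|=\|A_\delta^{-1}(A_0-A_\delta)A_0^{-1}\|\lesssim\delta r^2 .
\]
So \eqref{eq:rescaled} has exactly one solution for each $f$, which means that $\cR(\delta z,\delta)$ exists. By \eqref{eq:rescaled} and \eqref{eq:A0},
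\[
\delta\cR(\delta z,\delta)-G=(A_\delta^{-1}-A_0^{-1})\cP J+\delta A_\delta^{-1}\cQ J .
\]
The norm of the right-hand side in $\cB(L^2(\D),H^1(\D))$ is $\lesssim\delta r^2+\delta r\lesssim\delta r^2$, since $1\lesssim r$. This proves \eqref{eq:main}. \qed

\end{document}
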